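\documentclass[10pt]{article}
\usepackage{amsfonts, amssymb, amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\s}{\sigma}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\pf}{\noindent{\em Proof: \quad }}
\newcommand{\done}{\hfill $\blacksquare$ \medskip}
\def \BRT {{Bollob\'as--Riordan--Tutte }}

\begin{document}

\title{A short proof of the quasi-tree expansion for the\\ \BRT polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Champanerkar, Kofman and Stoltzfus expressed the \BRT polynomial of an
oriented ribbon graph as a sum over its quasi-trees.  We give a short,
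self-contained proof of their theorem.  The resolution tree used in earlier
proofs is replaced by one induction from the lowest edge upward, which needs
only the rule for multiplying a permutation by a transposition.
\end{abstract}

\section{Introduction}

An {\em oriented ribbon graph} is an oriented surface built from discs, its
vertices, and bands, its edges.  Its boundary components are called {\em
faces}, and its spanning subgraphs with a single face are called {\em
quasi-trees}.  In this paper, ribbon graph always means oriented ribbon graph.

Tutte \cite{Tutte} wrote his polynomial as a sum over spanning trees, weighted
by their active edges.  Crapo \cite{Crapo} showed that the active edges
partition the spanning subgraphs into Boolean intervals, one for each tree.
Champanerkar, Kofman and Stoltzfus \cite{CKS} found the analogous partition for
quasi-trees, with {\em live} edges in place of active ones, and deduced an
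expansion of the polynomial of Bollob\'as and Riordan \cite{BR1, BR2}.

The partition is the difficult part of their proof.  They grow a binary tree by
resolving edges from the highest down, skipping an edge when one of its two
resolutions cannot be completed to a quasi-tree.  They must then characterize
the skipped edges topologically, and show that each leaf contains just one
quasi-tree, that its skipped edges are live, and that its other edges are dead.
Vignes-Tourneret \cite{VT} and Butler \cite{Butler} combined this tree with
partial duality to treat non-orientable ribbon graphs and the Krushkal
polynomial.  (The non-orientable case is also due to Dewey; see
\cite[Remark 2]{CKS}.)  Thompson \cite{Thompson} obtained such a tree from
deletion and contraction of packaged ribbon graphs.  For the two-variable
specialization, see \cite{Moffatt, PT}.  Morse \cite{Morse} extended activities
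to delta-matroids, and Merino, Moffatt and Noble \cite{MMN} proved the
partition in that generality, using minors and fundamental circuits of
multimatroids.

We work in the opposite direction.  Starting from the partition into single
subgraphs, we merge blocks in pairs, taking the edges from the lowest up.  The
condition for two blocks to merge at an edge turns out to be the definition of
a live edge, so there is no second notion of activity to be matched with the
first.  The argument uses no resolution tree, minors, duality or exchange
property, and never has to decide whether a partial choice of edges extends to
a quasi-tree.

In Section \ref{sec_activity}, we describe faces by cyclic words and recall the
activities.  In Section \ref{sec_main}, we state the expansion, Theorem
\ref{mainthm}.  Section \ref{sec_partition} contains the new proof of the
partition.  In Section \ref{sec_pf}, we sum over one block, which is a condensed
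form of the computation in \cite[Section 5]{CKS}.  Section \ref{sec_example}
gives an example.

\section{Faces and activities}
\label{sec_activity}

Let $\G$ be a connected ribbon graph with $v$ vertices, and let
$e_1<\dots<e_m$ be any total order on its edges.  We assume $m\geq 1$, since
otherwise both sides of Theorem \ref{mainthm} equal $1$.  A spanning subgraph
$\HH$ is identified with its set of edges.  If it has $k(\HH)$ components and
$f(\HH)$ faces, its nullity and genus are given by
\begin{equation}\label{euler}
n(\HH)=|\HH|-v+k(\HH), \qquad 2g(\HH)=k(\HH)+n(\HH)-f(\HH).
\end{equation}
We write $\sd$ for symmetric difference.  To {\em switch} an edge $e$ is to pass
from $\HH$ to $\HH\sd e$.

We use the usual description of $\G$ by permutations of its half-edges (see
\cite{LZ}), composed from right to left.  Let $\s_0$ rotate the half-edges
around each vertex, and let $\tau_e$ transpose the two halves of $e$.  As $\G$
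is connected, $\s_0$ and the $\tau_e$ generate a transitive group.  Put
$$ \s_{\HH}=\s_0\prod_{e\in\HH}\tau_e. $$
Suppose that we walk along the boundary of $\HH$ and arrive at the place where a
half-edge $a$ of an edge $e$ of $\G$ is attached.  If $e\notin\HH$, we stay on
the same disc and arrive next at $\s_0(a)$.  If $e\in\HH$, we follow the band to
its other end and arrive next at $\s_0\tau_e(a)$.  Thus the faces of $\HH$ are
the cycles of $\s_{\HH}$.  Replacing each half-edge by the name of its edge, we
write the faces as cyclic words.  Every edge of $\G$, whether or not it is in
$\HH$, occurs twice in total in these words.

\begin{defn}
An edge of $\G$ is a {\em chord} of $\HH$ if its two occurrences are on the same
face of $\HH$.  Two chords {\em cross} if they are on the same face and their
occurrences alternate around it.
\end{defn}

A quasi-tree $\Q$ has only one word, which is its ordered chord diagram in the
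sense of \cite{CKS}.  The following are the activities defined there.

\begin{defn}
An edge of $\G$ is {\em live} with respect to a quasi-tree $\Q$ if, as a chord
of $\Q$, it crosses no lower edge.  The remaining edges are {\em dead}.
\end{defn}

Let $\LL(\Q)$ be the set of live edges.  It is the union of the {\em internally
live} edges $\I(\Q)=\LL(\Q)\cap\Q$ and the {\em externally live} edges
$\E(\Q)=\LL(\Q)\setminus\Q$.  Let $\D(\Q)$ be the spanning subgraph
$\Q\setminus\I(\Q)$.  The graph $G_{\Q}$ has a vertex for each component of
$\D(\Q)$ and has edge set $\I(\Q)$, each edge joining the components that
contain its ends.  A quasi-tree is connected, because each component has a face.
Hence $G_{\Q}$ is connected.

\section{Main result}
\label{sec_main}

As in \cite{CKS}, we start from the state sums for the \BRT polynomial
\cite{BR1, BR2} and for the Tutte polynomial of a connected graph $G$:
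\begin{align}
C(\G)&=\sum_{\HH}(X-1)^{k(\HH)-1}\;Y^{n(\HH)}\;Z^{g(\HH)}, \label{brt}\\
T_G(x,y)&=\sum_{W}(x-1)^{k(W)-1}\;(y-1)^{n(W)}. \label{tutte}
\end{align}
Here $\HH$ and $W$ run over the spanning subgraphs of $\G$ and $G$.  These
formulas may be taken as the definitions.

\begin{thm}[Champanerkar--Kofman--Stoltzfus \cite{CKS}]\label{mainthm}
For every connected ribbon graph $\G$ and every total order on its edges,
$$ C(\G)=\sum_{\Q} Y^{n(\D(\Q))}\;Z^{g(\D(\Q))}\;(1+Y)^{|\E(\Q)|}\;
T_{G_{\Q}}(X,1+YZ), $$
where $\Q$ runs over the quasi-trees of $\G$.
\end{thm}

\section{Partition of spanning subgraphs}
\label{sec_partition}

We first record what the classical cut-and-join rule for permutations says about
chords.

\begin{lemma}\label{switch}
An edge $e$ is a chord of exactly one of $\HH$ and $\HH\sd e$.  If it is a chord
of $\HH$, then:
\begin{enumerate}
\item[(a)] $f(\HH\sd e)=f(\HH)+1$;
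\item[(b)] the chords of $\HH\sd e$ are the chords of $\HH$, other than $e$,
that do not cross $e$;
\item[(c)] two of these cross in $\HH\sd e$ if and only if they cross in $\HH$.
\end{enumerate}
\end{lemma}
\pf Let $a,b$ be the halves of $e$.  We have $\s_{\HH\sd e}=\s_{\HH}\tau_e$, so
switching $e$ exchanges the successors of $a$ and $b$.  This cuts a cycle
$(a\,U\,b\,V)$ into $(b\,U)(a\,V)$, or joins two such cycles into one, where $U$
and $V$ are possibly empty strings.  So the only change to the faces is
$$ (e\,U\,e\,V)\ \longleftrightarrow\ (e\,U)\,(e\,V). $$
This gives the first assertion and (a).  Going from left to right creates no
chord, and it destroys a chord other than $e$ just when that chord occurs once
in $U$ and once in $V$.  This is (b).  If one surviving chord lies in $U$ and
another in $V$, they cross neither before nor after the switch.  Any other two
surviving chords on a common face stay on a common face in the same cyclic
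order.  This gives (c).
\done

\begin{thm}\label{partition}
Every spanning subgraph of $\G$ equals $\Q\sd S$ for exactly one pair consisting
of a quasi-tree $\Q$ and a set $S\subseteq\LL(\Q)$.
\end{thm}
\pf For $0\leq i\leq m$, let $\PP_i$ be the set of spanning subgraphs of which
$e_1,\dots,e_i$ are all chords.  For $\HH\in\PP_i$, let $\LL_i(\HH)$ consist of
those of $e_1,\dots,e_i$ that cross no lower edge in $\HH$, and put
$$ [\HH]_i=\{\HH\sd S \mid S\subseteq\LL_i(\HH)\}. $$
We show by induction on $i$ that each spanning subgraph lies in the block
$[\HH]_i$ for exactly one $\HH\in\PP_i$.  For $i=0$, every spanning subgraph is
a block by itself.

Let $i\geq1$.  By Lemma \ref{switch}, $\HH\sd e_i$ belongs to
$\PP_{i-1}\setminus\PP_i$ if and only if $e_i$ is a chord of $\HH$ and
$e_1,\dots,e_{i-1}$ are chords of $\HH$ that do not cross it.  In other words,
\begin{equation}\label{step}
\PP_{i-1}=\PP_i\ \sqcup\
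\{\HH\sd e_i \mid \HH\in\PP_i,\ e_i\in\LL_i(\HH)\}.
\end{equation}
For such $\HH$, Lemma \ref{switch}(c) gives
$\LL_{i-1}(\HH\sd e_i)=\LL_{i-1}(\HH)$.  Hence, for all $\HH\in\PP_i$,
$$ [\HH]_i=
\begin{cases}
[\HH]_{i-1}\cup[\HH\sd e_i]_{i-1} & \text{if } e_i\in\LL_i(\HH),\\
[\HH]_{i-1} & \text{otherwise.}
\end{cases} $$
By (\ref{step}), each block of stage $i-1$ appears on the right exactly once.
This completes the induction.

It remains to see that $\PP_m$ is the set of quasi-trees, for then $\LL_m=\LL$.
Clearly it contains them.  Conversely, if $\HH\in\PP_m$, the set of half-edges on
a face of $\HH$ is invariant under $\s_{\HH}$ and every $\tau_e$, and therefore
under $\s_0$.  By transitivity it contains all half-edges, so $f(\HH)=1$.
\done

\begin{rmk}\rm\label{greedy}
Although we do not need this, the proof shows how to find the quasi-tree $\Q$
whose block contains a given $\HH$: run through the edges in increasing order,
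and switch each one that is not a chord when its turn comes.  This is the
familiar splicing of closed walks into an Euler tour, which goes back to
Hierholzer \cite{Hierholzer}.  It is also Kruskal's algorithm \cite{Kruskal} for
the graph whose vertices are the faces of $\HH$, in which each edge of $\G$ joins
the faces where it occurs.  So $\HH\sd\Q$ is the minimum spanning tree of that
graph.
\end{rmk}

\section{Proof of Theorem \ref{mainthm}}
\label{sec_pf}

Fix a quasi-tree $\Q$, and write $\D,\I,\E$ for $\D(\Q),\I(\Q),\E(\Q)$.  By
Theorem \ref{partition}, it is enough to show that the terms of (\ref{brt})
indexed by the subgraphs $\Q\sd S$, $S\subseteq\I\cup\E$, add up to the summand
of $\Q$.  These are the subgraphs
$$ \HH=\D\cup A\cup B, \qquad A\subseteq\I,\quad B\subseteq\E, $$
where $S=(\I\setminus A)\cup B$.  Let $W$ be the spanning subgraph of $G_{\Q}$
with edge set $A$, so that $n(W)=|A|-k(\D)+k(W)$.

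No two live edges cross in $\Q$, since the higher one would be dead.  By Lemma
\ref{switch}, switching one of a set of pairwise non-crossing chords adds a face,
and the others remain pairwise non-crossing chords.  Hence $f(\Q\sd S)=1+|S|$,
and every live edge outside $S$ is a chord of $\Q\sd S$.  In particular, each
edge of $\E$ is a chord of $\D=\Q\sd\I$, so its ends lie in one component of
$\D$.  Therefore
$$ k(\HH)=k(W), \qquad f(\HH)=f(\D)-|A|+|B|. $$
Substituting in (\ref{euler}),
\begin{align*}
n(\HH)-n(\D)&=|A|+|B|+k(W)-k(\D)=n(W)+|B|,\\
2g(\HH)-2g(\D)&=\big(k(W)-k(\D)\big)+\big(n(W)+|B|\big)+\big(|A|-|B|\big)
=2n(W).
\end{align*}
So the terms in question add up to
$$ Y^{n(\D)}\,Z^{g(\D)}\ \sum_{B\subseteq\E}Y^{|B|}\
\sum_{W\subseteq G_{\Q}}(X-1)^{k(W)-1}\,(YZ)^{n(W)}. $$
The first sum is $(1+Y)^{|\E|}$, and by (\ref{tutte}) the second is
$T_{G_{\Q}}(X,1+YZ)$.
\done

\section{Example}
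\label{sec_example}

We illustrate the proof with the ribbon graph of \cite[Section 6]{CKS}.  Writing
$i$ for the edge $e_i$, its three vertices are $(1213)$, $(45)$ and $(526436)$.
Apply Remark \ref{greedy} to the subgraph $\{6\}$.  Edges $1$, $5$ and $6$ are
chords when their turns come, and the other three are switched:

\begin{center}
\begin{tabular}{|c|l|l|}
\hline
Stage $i$ & Member of $\PP_i$ & Faces \\
\hline
$0,1$   & $\{6\}$       & $(1213)\,(265)\,(364)\,(45)$ \\
\hline
$2$     & $\{2,6\}$     & $(1265213)\,(364)\,(45)$ \\
\hline
$3$     & $\{2,3,6\}$   & $(1265213643)\,(45)$ \\
\hline
$4,5,6$ & $\{2,3,4,6\}$ & $(126521364543)$ \\
\hline
\end{tabular}
\end{center}

We reach the quasi-tree $\Q=\{2,3,4,6\}$.  In its word, no two of $1,2,3,4$
cross, while $5$ and $6$ both cross $1$.  Thus $\I=\{2,3,4\}$, $\E=\{1\}$ and
$\D=\{6\}$, with $n(\D)=1$ and $g(\D)=0$.  In $G_{\Q}$, the edges $2$ and $3$
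are parallel and $4$ is a bridge, so $T_{G_{\Q}}(x,y)=x(x+y)$.  The sixteen
subgraphs in the block of $\Q$ therefore contribute $XY(1+Y)(X+1+YZ)$, in
agreement with \cite{CKS}.

\end{document}
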